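# Restricting linear syzygies: one variable at a time

Claude

*Autonomous unpublished manuscript*

**Abstract:** Eisenbud, Green, Hulek and Popescu proved that if a projective scheme satisfies $\mathbf N_{2,p}$, then its intersection with a linear space of dimension $\le p$ is 2-regular whenever that intersection has dimension $\le 1$. We give a short proof of the whole theorem, curve sections included, for equations of any degree. It rests on the exact sequence for adding one variable to a Koszul complex, and uses no spectral sequence, sheaf cohomology or local cohomology.

The same argument gives their two companion theorems, on restricting equations and on restricting resolutions. It also shows that linear normality is not needed in the latter.

&nbsp;

Fix an algebraically closed field $k$ of any characteristic, and put $S=k[x_0,\dots,x_r]$. For a closed subscheme $X\subset\mathbb P^r$, let $I_X$ be its saturated ideal and let $S_X=S/I_X$. Given $d\ge2$ and $p\ge1$, the scheme $X$ *satisfies* $\mathbf N_{d,p}$ when
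$$
\operatorname{Tor}^S_i(S_X,k)_{i+j}=0\qquad\text{for } i\le p \text{ and } j\ge d .
$$
For nondegenerate $X$ and $d=2$, this asks for quadratic generators and a resolution that stays linear for $p$ steps. The scheme, or its ideal sheaf, is *$d$-regular* when $\mathbf N_{d,p}$ holds for every $p$. This agrees with Mumford's cohomological definition (Eisenbud [2005], Chapter 4).

The main theorem of Eisenbud-Green-Hulek-Popescu [2004], which we cite as EGHP, says that $\mathbf N_{2,p}$ forces a linear section $X\cap\Lambda$ to be 2-regular if $\dim\Lambda\le p$ and $\dim X\cap\Lambda\le1$. In Section 1 we derive it from the remark that, in a graded module of finite length, an element of top degree is killed by every linear form. A Koszul homology class killed by a linear form lifts to the next homological degree when that form is added to the complex. Repeated lifting turns an unexpected equation of a finite section into a syzygy of $X$ forbidden by $\mathbf N_{2,p}$. The regularity of $X\cap\Lambda$ is then read off from its sections by one and by two hyperplanes.

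In Section 2 we apply the same lifting one degree lower. This shows that syzygies of $X$ restrict onto those of a finite section that spans $\Lambda$.

We know of three earlier approaches. EGHP restrict the sheafified resolution of $I_X$ to $\Lambda$, where it need not stay exact, and compare two hypercohomology spectral sequences. These can be unwound into the diagram chase of Gruson-Lazarsfeld-Peskine [1983] for complexes exact off a curve (see also Lazarsfeld [2004], Appendix B). That is the simplest earlier route to the full theorem known to us. It still needs the supports of the homology sheaves of the restricted complex, the vanishing of cohomology above the dimension of the support, and the cohomology of line bundles on $\Lambda$. Our proof needs none of these. Second, Eisenbud-Huneke-Ulrich [2006] obtain much more general bounds on the local cohomology of Tor, by a spectral sequence and local duality. Their results include the statement of Proposition 1.5 below.

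The third approach, due to Ahn-Kwak [2011, 2015], is the closest to ours. They reprove the theorem for *finite* sections by viewing such a section as a fiber of a projection. Their mapping cone argument is the lifting step used here, and amounts to Proposition 1.5 for a ring of finite length. The same use of Koszul homology occurs in Aramova-Herzog [2000] and in Nguyen [2013], Section 4. Testing regularity on hyperplane sections goes back to Mumford [1966] and Bayer-Stillman [1987]. Thus the individual devices are known. Our contribution is to start the lifting in the finite length part of a one-dimensional ring, and to observe that this single statement carries the entire theorem, with no extra work for curves.

## 1 Lifting syzygies from linear sections

This section contains the proof of the main theorem. For a linear subspace $\Lambda\subset\mathbb P^r$ we write $R=S/I_\Lambda$ and $Y=X\cap\Lambda$. We let $I_Y\subset R$ be the saturation of $I_XR$, and put $A=R/I_Y$.

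**Theorem 1.1** *Suppose that $X\subset\mathbb P^r$ satisfies $\mathbf N_{d,p}$, that $n=\dim\Lambda\le p$, and that $Y=X\cap\Lambda$ has dimension at most $1$. Then $\mathcal I_{Y,\Lambda}$ is $d$-regular. If $Y$ is finite, its length is at most $\binom{n+d-1}{d-1}$, which equals $n+1$ for $d=2$.*

For $d=2$ this is Theorem 1.1 of EGHP, and the next statement contains their Theorem 1.2. They prove the two separately, and note that both extend to all $d$.

**Theorem 1.2** *Suppose that $X\subset\mathbb P^r$ satisfies $\mathbf N_{d,p}$, that $\dim\Lambda\le p-1$, and that $Y=X\cap\Lambda$ is finite or empty. Then $H^0(\mathcal I_X(j))\to H^0(\mathcal I_{Y,\Lambda}(j))$ is onto for every $j\ge d$.*

**Remark 1.3** Neither $X$ nor $Y$ is assumed reduced, and the intersection need not be proper. The bounds on $\dim Y$ cannot be relaxed; see EGHP, Remark 1.4.

&nbsp;

We first recall what we need about Koszul complexes (see Bruns-Herzog [1998], Section 1.6). Let $M$ be a finitely generated graded module over a polynomial ring, and let $\mathbf z=z_1,\dots,z_s$ be linear forms. The Koszul complex is
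$$
K(\mathbf z;M)=\textstyle\bigwedge\langle e_1,\dots,e_s\rangle\otimes_k M,\qquad \partial e_i=z_i .
$$
We grade it, and its homology $H_i(\mathbf z;M)$, *by the degree of the coefficients in $M$*. Thus $H_0(\mathbf z;M)=M/\mathbf zM$. When $\mathbf z$ is a basis of the linear forms,
$$
H_i(\mathbf z;M)_j=\operatorname{Tor}_i(M,k)_{i+j}.
$$
Each $H_i(\mathbf z;M)$ is finitely generated and is killed by $(\mathbf z)+\operatorname{ann}M$. So it has finite length whenever $M/\mathbf zM$ does.

Now add a linear form $y$, with exterior generator $e$. A chain of $K(\mathbf z,y;M)$ is uniquely $a+b\wedge e$ with $a,b\in K(\mathbf z;M)$, and its boundary is $(\partial a\pm yb)+\partial b\wedge e$. Taking homology gives the exact sequence
$$
0\to H_i(\mathbf z;M)/yH_i(\mathbf z;M)\to H_i(\mathbf z,y;M)\to \{h\in H_{i-1}(\mathbf z;M): yh=0\}\to0. \tag{$*$}
$$
The surjection sends the class of $a+b\wedge e$ to that of $b$, and both maps preserve degrees.

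Call a graded module *low* if it is zero in all degrees $\ge d$. Then $\mathbf N_{d,p}$ says that $H_i(\mathbf z;S_X)$ is low for $i\le p$ when $\mathbf z$ is a basis of $S_1$. All submodules below are graded.

**Lemma 1.4**

*(a) If $H_{i+1}(\mathbf z,y;M)$ is low, then so is every submodule of finite length of $H_i(\mathbf z;M)$.*

*(b) If all the $H_i(\mathbf z;M)$ are low, then so are all the $H_i(\mathbf z,y;M)$.*

*Proof.* A nonzero element of top degree in a submodule of finite length is killed by $y$. By $(*)$ it lifts to a nonzero element of $H_{i+1}(\mathbf z,y;M)$ of the same degree, so this degree is less than $d$. This proves (a). In (b), both outer terms of $(*)$ are low. ∎

Both theorems follow from the next statement.

**Proposition 1.5** *Let $X$ satisfy $\mathbf N_{d,p}$, and let $L\subset S$ be an ideal generated by linear forms with $s=\dim S/L\le p$. If $N=S/(I_X+L)$ has Krull dimension at most $1$, then every submodule of finite length of $N$ is low.*

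*Proof.* If $s=0$, then $N$ lives in degree $0$. Otherwise extend a basis $\boldsymbol\ell$ of $L_1$ to a basis $\boldsymbol\ell,z_1,\dots,z_s$ of $S_1$, with $z_1$ general, so that $N/z_1N$ has finite length. Let $T_0$ be a submodule of finite length of $N=H_0(\boldsymbol\ell;S_X)$, and put
$$
T_i=H_i(\boldsymbol\ell,z_1,\dots,z_i;S_X)\qquad(1\le i\le s).
$$
These modules have finite length by the choice of $z_1$. The last one, $T_s$, is low by $\mathbf N_{d,p}$. Lemma 1.4(a) shows in turn that $T_{s-1},\dots,T_0$ are low. ∎

*Proof of Theorem 1.2:* The cokernel of $I_X\to I_Y$ is $I_Y/I_XR$, a submodule of finite length of $S/(I_X+I_\Lambda)$. It is low by Proposition 1.5, with $s=\dim\Lambda+1$. ∎

*Proof of Theorem 1.1:* We may assume that $Y\ne\emptyset$ and $n\ge1$. Let $x,y$ be general linear forms. They are independent on $\Lambda$, and $x$ is a nonzerodivisor on $A$ because $I_Y$ is saturated. Put
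$$
N=S/(I_X+I_\Lambda+(x)),\qquad B=A/xA .
$$
Then $B$ is the quotient of $N$ by a submodule of finite length, namely the image of $I_Y/I_XR$. Since $\dim Y\le1$, the ring $N$ has dimension at most $1$ and $N/yN$ has finite length. We apply Proposition 1.5 to each of them.

1. With $s=n$, it shows that every submodule of finite length of $B$ is low, since its preimage in $N$ has finite length. This applies to $(0:_By)$, which is a finitely generated $N/yN$-module.
2. With $s=n-1$, it shows that $N/yN$ is low. Hence so is its quotient $B/yB$.

The only homology of $K(x;A)$ is $H_0=B$. By $(*)$, the homology of $K(x,y;A)$ therefore consists of $B/yB$ and $(0:_By)$, both of which are low. Extend $x,y$ to a basis of $R_1$, one form at a time. By Lemma 1.4(b) all the homology stays low. Thus $\operatorname{Tor}^R_i(A,k)_{i+j}=0$ for all $i$ and all $j\ge d$, which says that $Y$ is $d$-regular.

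If $Y$ is finite, then $B$ itself has finite length, and is low by 1. So $x:A_{j-1}\to A_j$ is bijective for $j\ge d$, and
$$
\operatorname{length}Y=\dim_kA_{d-1}\le\dim_kR_{d-1}=\binom{n+d-1}{d-1}.\qquad∎
$$

**Remark 1.6** Nothing is hidden in the equivalence of the two definitions of regularity. A reader who starts from Mumford's definition can deduce from Theorem 1.2 that
$$
H^i(\mathcal I_{Y,\Lambda}(j))=0\qquad\text{for } i\ge1,\ j\ge d-i,
$$
by Mumford's induction on $\dim Y$. The claim is clear if $Y$ is empty or $\Lambda$ is a point. Otherwise a general hyperplane $H\subset\Lambda$ gives an exact sequence
$$
0\to\mathcal I_{Y,\Lambda}(j)\to\mathcal I_{Y,\Lambda}(j+1)\to\mathcal I_{X\cap H,H}(j+1)\to0 .
$$
For $j\ge d-i$ the map $H^i(\mathcal I_{Y,\Lambda}(j))\to H^i(\mathcal I_{Y,\Lambda}(j+1))$ is injective. This follows from Theorem 1.2 applied to $H$ if $i=1$, and from the induction hypothesis if $i\ge2$. Serre vanishing finishes the argument.

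## 2 Restricting resolutions to finite sections

We now lift classes of degree $d-1$, keeping the notation of Section 1. The second assertion below contains Theorem 1.3 of EGHP, where $X$ is also required to be linearly normal. (For another comparison between the resolutions of $X$ and of its sections, see Park [2015].)

**Theorem 2.1** *Suppose that $X\subset\mathbb P^r$ satisfies $\mathbf N_{d,p}$, that $n=\dim\Lambda\le p$, and that $Y=X\cap\Lambda$ is zero-dimensional. Then restriction induces surjections*
$$
\operatorname{Tor}^S_i(I_X,k)_{i+d}\longrightarrow\operatorname{Tor}^R_i(I_Y,k)_{i+d}\qquad\text{for all } i\ge0 .
$$
*If $d=2$ and $Y$ spans $\Lambda$, then the minimal free resolution of $I_X$ maps onto that of $I_Y$ at every step.*

The one extra tool is contraction of Koszul cycles, familiar from the projection of syzygies (see Ehbauer [1994]).

*Proof.* Let $\boldsymbol\ell$ be a basis of $(I_\Lambda)_1$. Extend it to a basis $\boldsymbol\ell,z_0,\dots,z_n$ of $S_1$, with $z_0$ vanishing at no point of $Y$. Then $z_0$ is a nonzerodivisor on $A$. Put $B=A/z_0A$ and consider the maps of complexes
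$$
K(\boldsymbol\ell,z_0,\dots,z_n;S_X)\xrightarrow{\ \rho\ }K(z_0,\dots,z_n;A)\xrightarrow{\ \sigma\ }K(z_1,\dots,z_n;B).
$$
Each reduces coefficients and sends the exterior generators of the omitted forms to zero. The map $\rho$ induces the restriction $\operatorname{Tor}^S(S_X,k)\to\operatorname{Tor}^R(A,k)$. The map $\sigma$ is an isomorphism on homology: this is clear for $K(z_0;A)\to B$, and it persists by $(*)$ as $z_1,\dots,z_n$ are added. Since
$$
\operatorname{Tor}^S_i(I_X,k)_{i+d}=H_{i+1}(\boldsymbol\ell,z_0,\dots,z_n;S_X)_{d-1},
$$
and likewise for $Y$, it suffices to show that every chain of degree $d-1$ in the last complex is the image of a cycle under $\sigma\rho$.

The modules
$$
T_i=H_i(\boldsymbol\ell,z_0,\dots,z_i;S_X)\qquad(0\le i\le n)
$$
have finite length, and $T_n$ is low. By Lemma 1.4(a) they are all low. So for $i<n$ every element of $(T_i)_{d-1}$ is killed by $z_{i+1}$, and $(*)$ gives surjections
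$$
(T_n)_{d-1}\to\cdots\to(T_0)_{d-1}.
$$
Moreover $T_0$ maps onto $B$. Write $e_i$ for the exterior generator attached to $z_i$. The composite $T_n\to B$ takes the class of a cycle to the image in $B$ of its coefficient of $e_1\wedge\dots\wedge e_n$. Hence for each $b\in B_{d-1}$ there is an $n$-cycle $c$ of degree $d-1$ with
$$
\sigma\rho(c)=e_1\wedge\dots\wedge e_n\otimes b .
$$
The contractions with the dual basis vectors $e_1^*,\dots,e_n^*$ preserve degrees, anticommute with $\partial$, and commute with $\sigma\rho$. Applying them to $c$, we obtain a cycle mapping to any prescribed $e_{j_1}\wedge\dots\wedge e_{j_t}\otimes b$. Such chains span the degree $d-1$ part of $K(z_1,\dots,z_n;B)$, which proves the first assertion.

If $d=2$ and $Y$ spans $\Lambda$, then $I_Y$ contains no linear form and is 2-regular by Theorem 1.1. So $\operatorname{Tor}_i^R(I_Y,k)$ lies entirely in degree $i+2$. A map of minimal free resolutions lifting $I_X\to I_Y$ is therefore onto modulo the maximal ideal, and hence onto by Nakayama's lemma. ∎

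## References

J. Ahn, S. Kwak: Graded mapping cone theorem, multisecants and syzygies, *J. Algebra* **331** (2011), 243–262; arXiv:0804.3757.

J. Ahn, S. Kwak: On syzygies, degree, and geometric properties of projective schemes with property $\mathbf N_{3,p}$, *J. Pure Appl. Algebra* **219** (2015), 2724–2739; arXiv:1402.3100.

A. Aramova, J. Herzog: Almost regular sequences and Betti numbers, *Amer. J. Math.* **122** (2000), 689–719.

D. Bayer, M. Stillman: A criterion for detecting $m$-regularity, *Invent. Math.* **87** (1987), 1–11.

W. Bruns, J. Herzog: *Cohen-Macaulay Rings*, revised edition, Cambridge University Press, 1998.

S. Ehbauer: Syzygies of points in projective space and applications, in *Zero-dimensional schemes (Ravello, 1992)*, 145–170, de Gruyter, Berlin, 1994.

D. Eisenbud: *The Geometry of Syzygies*, Graduate Texts in Math. **229**, Springer, New York, 2005.

D. Eisenbud, M. Green, K. Hulek, S. Popescu: Restricting linear syzygies: algebra and geometry, arXiv:math/0404516 (2004); *Compos. Math.* **141** (2005), 1460–1478. Statements and their numbers are cited from the 2004 preprint.

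D. Eisenbud, C. Huneke, B. Ulrich: The regularity of Tor and graded Betti numbers, *Amer. J. Math.* **128** (2006), 573–605; arXiv:math/0405373.

L. Gruson, R. Lazarsfeld, C. Peskine: On a theorem of Castelnuovo, and the equations defining space curves, *Invent. Math.* **72** (1983), 491–506.

R. Lazarsfeld: *Positivity in Algebraic Geometry I*, Springer, Berlin, 2004.

D. Mumford: *Lectures on Curves on an Algebraic Surface*, Ann. of Math. Studies **59**, Princeton University Press, 1966.

H. D. Nguyen: Regularity bounds for complexes and their homology, arXiv:1311.2572 (2013).

E. Park: On syzygies of linear sections, *Proc. Amer. Math. Soc.* **143** (2015), 1831–1836.
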